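\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{informal}{Theorem (Informal)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}\newcommand{\bs}{\mathbf{s}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bH}{\mathbf{H}}
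\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bS}{\mathbf{S}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bSig}{\bm{\Sigma}}\newcommand{\bphi}{\bm{\phi}}\newcommand{\bth}{\bm{\theta}}
\newcommand{\calS}{\mathcal{S}}\newcommand{\calH}{\mathcal{H}}\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}\newcommand{\calE}{\mathcal{E}}\newcommand{\calD}{\mathcal{D}}

\title{One Extra Dimension Removes Spurious Minima\\ in Euclidean Distance Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean distance geometry asks for $n$ points in $\R^\ell$ given some of their pairwise distances. A standard approach minimizes the squared-stress, a quartic least-squares loss, over configurations in $\R^k$. For $k=\ell$ this loss can have spurious local minima even if all distances are known, and it has been conjectured that they disappear once $k\ge\ell+1$. This paper studies the landscape under both complete and incomplete measurements. First, we prove the conjecture: with all distances known and $k\ge \ell+1$, every second-order critical point is congruent to the ground truth, whatever the ground truth is. Second, we show that one extra dimension still suffices when most distances are missing. If the points are drawn from a compactly supported law that gives no mass to hyperplanes, and each distance is observed with probability $p\ge(1+\alpha)\frac{\log n}{n}$, then the same conclusion holds with probability tending to one. The rate is sharp, including its constant, and no regularizer is used. The passage to sparse graphs rests on a lower isometry that holds simultaneously for \emph{all} configurations, which we obtain by adapting an index-splitting technique from phase-only compressed sensing. The final guarantee is robust and instance optimal: at every second-order critical point, the error is at most proportional to the noise level plus a measure of the distance of the data from dimension $\ell$.
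\end{abstract}

\section{Introduction}

Reconstructing points from distances is a basic task in multidimensional scaling, sensor network localization and molecular conformation. Let $\by_1,\dots,\by_n\in\R^\ell$ be the unknown points and let $G$ be a simple graph on $[n]$ with adjacency matrix $\bA$. Along each edge we observe
\[
q_{ij}=\|\by_i-\by_j\|^2+\xi_{ij},
\]
where $\xi_{ij}=\xi_{ji}$ is noise. A classical estimator \cite{TYD} minimizes the \emph{squared-stress}
\begin{equation}\label{eq:stress}
f(\bX)=\sum_{i,j}A_{ij}\big(\|\bx_i-\bx_j\|^2-q_{ij}\big)^2,\qquad \bX=[\bx_1,\dots,\bx_n]^\top\in\R^{n\times k}.
\end{equation}
The search dimension $k$ may exceed $\ell$. Local methods can in general only be expected to reach a \emph{second-order critical point}, where the gradient vanishes and the Hessian is positive semidefinite. The landscape is called \emph{benign} if all such points are global minimizers.

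This paper asks how large $k$ must be, and how many distances must be observed, for every second-order critical point to reveal the ground truth. Even for exact data on the complete graph, the existence of spurious local minima was a long-standing question \cite{MT,Par}. Song et al.\ \cite{Song} and Criscitiello, McRae, Rebjock and Boumal \cite{CMRB} constructed spurious minima for $k=\ell$. The latter work also proved that the landscape becomes benign at $k=O(\sqrt{\ell n})$ for arbitrary points, and at $k=O(\ell+\log n)$ for isotropic random points. Criscitiello \cite{Cri} then removed the dependence on $n$ by showing that $k\ge2\ell+2$ suffices. The conjecture, supported by experiments, is that $k\ge\ell+1$ is enough \cite{CMRB,Cri}.

These theorems require all $\binom n2$ distances. For randomly sampled distances, recovery has been proved for convex relaxations \cite{TL} and for nonconvex methods started near the solution \cite{GTK,SCT}. We are not aware of a global landscape theorem for (\ref{eq:stress}) on sparse random graphs with $k$ independent of $n$. In the related problem of matrix completion, the known theorems of this type add a regularizer that keeps the rows of $\bX$ small \cite{GLM}.

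Our first contribution is a proof of the conjecture; see Corollary \ref{cor:complete}.

\begin{informal}
Suppose all distances are observed exactly and $k\ge\ell+1$. For every ground truth in $\R^\ell$, every second-order critical point of (\ref{eq:stress}) is congruent to the ground truth.
\end{informal}

The proof examines the point whose residuals have the largest sum. At that point, first-order criticality gives an identity between quadratic forms, and comparing their signatures leaves room for a spurious point only in one degenerate case. That case is excluded by the off-diagonal blocks of the Hessian.

Our second contribution is to show that the same dimension suffices down to the connectivity threshold; see Theorem \ref{thm:random}.

\begin{informal}
Fix $k\ge\ell+1$ and $\alpha>0$. Draw the points independently from a compactly supported law that gives no mass to hyperplanes, and draw $G\sim G(n,p)$ with $p\ge(1+\alpha)\frac{\log n}{n}$. With probability tending to one, for every noise $\xi$, every second-order critical point of (\ref{eq:stress}) satisfies
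\[
\frac1{n^2}\sum_{i,j}\big(\|\bx_i-\bx_j\|^2-\|\by_i-\by_j\|^2\big)^2\le \frac{C}{n^2p}\sum_{i,j}A_{ij}\xi_{ij}^2 .
\]
\end{informal}

For $p\le(1-\alpha)\frac{\log n}{n}$ the graph has an isolated vertex with probability tending to one, so no method can succeed. Table \ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Observed pairs & Ground truth & Search dimension\\ \hline
\cite{Song,CMRB} & all & some configurations & $k=\ell$ fails\\ \hline
\cite{CMRB} & all & arbitrary & $O(\sqrt{\ell n})$ suffices\\ \hline
\cite{CMRB} & all & isotropic random & $O(\ell+\log n)$ suffices\\ \hline
\cite{Cri} & all & arbitrary & $2\ell+2$ suffices\\ \hline
Cor.~\ref{cor:complete} & all & arbitrary & $\ell+1$ suffices\\ \hline
Thm.~\ref{thm:random} & fraction $(1+\alpha)\frac{\log n}{n}$ & i.i.d., bounded, nondegenerate & $\ell+1$ suffices\\ \hline
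\end{tabular}
\caption{Landscape results for the squared-stress.}\label{tab}
\end{table}

The route from complete to sparse graphs comes from the work of Chen, Ng and Scarlett \cite{CNS} on phase-only compressed sensing, which builds on the linearization of \cite{JF}. There, a nonlinear problem is rewritten as a linear one with a signal-dependent matrix. An isometry is then proved for all signals at once by setting aside the few indices where the perturbation is large, which avoids a heavy-tailed fourth-order process. We meet the same obstacle, since a candidate $\bX$ may place its whole error on a few points. Adding one unknown per point makes the residual linear up to a quadratic remainder, and setting aside the points with large perturbation gives a lower isometry over all of $\R^{n\times k}$ (Theorem \ref{thm:rip}). We also follow \cite{CNS} in observing that an instance optimal bound is automatic once its right-hand side is large.

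{\bf Organization.} Section \ref{sec:pre} sets up the criticality conditions, the sampling assumptions and the linearization. Section \ref{sec:main} proves the conjecture and develops the tools for incomplete measurements. Section \ref{sec:robust} assembles the robust guarantee, and Section \ref{sec:con} lists open questions. The isometry is proved in Appendix \ref{app:rip}, and the random graph estimates in Appendix \ref{app:graph}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For vectors indexed by $[n]$ we put $\bx_{ij}=\bx_i-\bx_j$, and $\En$ denotes the average over $i\in[n]$. The rows of $\bY$ are the $\by_i^\top$. A \emph{kernel} is a real array $F=(F_{ij})_{i,j\in[n]}$. Given a rate $p\in(0,1]$, its sampled and complete averages are
\[
\Av_G(F)=\frac1{n^2p}\sum_{i,j}A_{ij}F_{ij},\qquad \Av_\cc(F)=\frac1{n^2}\sum_{i,j}F_{ij}.
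\]
For $\star\in\{G,\cc\}$ we let $\langle F,F'\rangle_\star=\Av_\star(F_{ij}F'_{ij})$ and $\|F\|_\star^2=\langle F,F\rangle_\star$. The error, the residual and the noise level are
\[
K_{ij}=\|\bx_{ij}\|^2-\|\by_{ij}\|^2,\qquad r_{ij}=q_{ij}-\|\bx_{ij}\|^2=\xi_{ij}-K_{ij},\qquad \tau=\|\xi\|_G .
\]
The configurations $\bX$ and $\bY$ are congruent exactly when $K=0$.

\subsection{Critical Points}

Expanding (\ref{eq:stress}) to second order shows that $\bX$ is second-order critical if and only if, for all $\bv_1,\dots,\bv_n\in\R^k$,
\begin{gather}
\sum_{i,j}A_{ij}\,r_{ij}\langle\bx_{ij},\bv_{ij}\rangle=0,\label{eq:first}\\
\sum_{i,j}A_{ij}\big(2\langle\bx_{ij},\bv_{ij}\rangle^2-r_{ij}\|\bv_{ij}\|^2\big)\ge0.\label{eq:second}
\end{gather}
Second-order criticality and the kernel $K$ are unchanged by isometries of $\R^k$.

\subsection{Regular Sampling}

Let $\bphi_i=(1,\by_i)\in\R^{\ell+1}$. Our deterministic assumption is that $G$ is an expander in which the neighbors of each vertex are not concentrated near a hyperplane.

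\begin{defn}\label{def:reg}
Let $\gamma,\varepsilon\in(0,1)$. The pair $(G,\bY)$ is \emph{$(\gamma,\varepsilon)$-regular} (at rate $p$) if $\En\by_i=0$, $\max_i\|\by_i\|\le1$, and
\begin{itemize}
\item[\rm(R1)] every degree is at most $\gamma^{-1}np$;
\item[\rm(R2)] $\|\bA-p\mathbf{1}\mathbf{1}^\top\|\le\varepsilon np$;
\item[\rm(R3)] $\frac1{np}\sum_jA_{ij}\bphi_j\bphi_j^\top\succeq\gamma\bI$ for every $i\in[n]$.
\end{itemize}
\end{defn}

Applying (R2) to each coordinate gives, for vectors $\ba_i,\bb_j$ in any Euclidean space,
\begin{equation}\label{eq:mix}
\big|\Av_G\langle\ba_i,\bb_j\rangle-\Av_\cc\langle\ba_i,\bb_j\rangle\big|\le\varepsilon\big(\En\|\ba_i\|^2\,\En\|\bb_i\|^2\big)^{1/2}.
\end{equation}
In particular, for scalars $a_i,b_i\ge0$ and $\star\in\{G,\cc\}$,
\begin{equation}\label{eq:mixplus}
\Av_\star(a_ib_j)\le\En a_i\,\En b_i+\varepsilon\big(\En a_i^2\,\En b_i^2\big)^{1/2}.
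\end{equation}
Averaging (R3) over $i$ and using (R1) gives the lower bound in
\begin{equation}\label{eq:cov}
\gamma^2\bI\preceq\En\bphi_i\bphi_i^\top\preceq\bI,
\end{equation}
and the upper bound holds because the $\by_i$ are centered and lie in the unit ball.

\begin{lem}[A priori bound]\label{lem:apriori}
If $(G,\bY)$ is $(\gamma,\varepsilon)$-regular, every critical point satisfies $\|K\|_G\le8\gamma^{-1/2}+\tau$.
\end{lem}
\begin{proof}
Let $F_{ij}=\|\bx_{ij}\|^2$ and $F'_{ij}=\|\by_{ij}\|^2\le4$. By (R1), $\|F'\|_G\le4\gamma^{-1/2}$. Taking $\bv_i=\bx_i$ in (\ref{eq:first}) gives $\|F\|_G^2=\langle q,F\rangle_G$, so $\|F\|_G\le\|F'\|_G+\tau$. It remains to note that $K=F-F'$.
\end{proof}

\subsection{Linearization of the Error}\label{sec:lin}

Identify $\R^\ell$ with the first $\ell$ coordinates of $\R^k$. We call $\bX$ \emph{aligned} if $\En\bx_i=0$ and the $k\times k$ matrix $\En\bx_i\by_i^\top$ is symmetric positive semidefinite. By the polar decomposition, an isometry of $\R^k$ makes any $\bX$ aligned. For aligned $\bX$ we write
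\begin{gather*}
\bh_i=\bx_i-\by_i=(\bu_i,\bw_i)\in\R^\ell\times\R^{k-\ell},\qquad M_{ij}=\langle\bx_i,\bx_j\rangle-\langle\by_i,\by_j\rangle,\\
\bth_i=(M_{ii},-2\bu_i)\in\R^{\ell+1},\qquad\Theta=\En\|\bth_i\|^2 .
\end{gather*}
Here $M_{ii}$ serves as an additional unknown attached to point $i$. Since $K_{ij}=M_{ii}+M_{jj}-2M_{ij}$ and $M_{ij}=\langle\bu_i,\by_j\rangle+\langle\by_i,\bu_j\rangle+\langle\bh_i,\bh_j\rangle$, we have
\begin{equation}\label{eq:lin}
K_{ij}=\langle\bth_i,\bphi_j\rangle+\langle\bth_j,\bphi_i\rangle-2\langle\bh_i,\bh_j\rangle,\qquad\|\bh_i\|^2=\langle\bth_i,\bphi_i\rangle .
\end{equation}
The second identity shows that the linear part controls the remainder at each point. This is why no regularizer will be needed.

\begin{lem}\label{lem:lin}
If $(G,\bY)$ is $(\gamma,\varepsilon)$-regular and $\bX$ is aligned, then
\[
\En\|\bu_i\|^2\le\tfrac54\gamma^{-2}\|M\|_\cc^2,\qquad\Theta\le2\gamma^{-2}\|K\|_\cc^2,\qquad\En\|\bh_i\|^4\le2\Theta .
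\]
\end{lem}
\begin{proof}
The first bound is the Procrustes computation of \cite[Lem.~5.4]{Tu}, which we repeat. Let $\bH=\bX-\bY$. By alignment, $\bS=\bH^\top\bY$ is symmetric and $\bS\succeq-\bY^\top\bY$. Therefore
\begin{align*}
\|\bX\bX^\top-\bY\bY^\top\|_F^2&=2\|\bY\bH^\top\|_F^2+\|\sqrt2\,\bS+\bH^\top\bH\|_F^2+(4-2\sqrt2)\langle\bS,\bH^\top\bH\rangle\\
&\ge(2\sqrt2-2)\|\bY\bH^\top\|_F^2\ge\tfrac45n^2\gamma^2\,\En\|\bu_i\|^2,
\end{align*}
where the last step uses (\ref{eq:cov}). The rows of $M$ sum to zero, so
\[
\|K\|_\cc^2=2\En M_{ii}^2+2(\En M_{ii})^2+4\|M\|_\cc^2 .
\]
This gives the second bound. The third follows from (\ref{eq:lin}) and $\|\bphi_i\|^2\le2$.
\end{proof}

\section{Main Results}\label{sec:main}

We first treat complete measurements. We do so for probability measures in place of finite configurations, because limits of sparse instances will be measures.

\subsection{Complete Measurements}

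Write $z=(\bx,\by)$ for a point of $\R^k\times\R^\ell$, and define
\[
r(z,z')=\|\by-\by'\|^2-\|\bx-\bx'\|^2,\qquad\bN(z,z')=2(\bx-\bx')(\bx-\bx')^\top-r(z,z')\bI_k .
\]
Let $\pi$ be a probability measure under which $\by$ is bounded and $\bx$ has a finite fourth moment. For bounded continuous fields $\bv,\tilde\bv:\R^k\times\R^\ell\to\R^k$, set
\[
\calH(\bv,\tilde\bv)=\frac12\iint\big(\bv(z)-\bv(z')\big)^\top\bN(z,z')\big(\tilde\bv(z)-\tilde\bv(z')\big)\,d\pi(z)\,d\pi(z').
\]
We call $\pi$ \emph{second-order critical} if, for every such $\bv$,
\begin{equation}\label{eq:measurecrit}
\iint r(z,z')\langle\bx-\bx',\bv(z)-\bv(z')\rangle\,d\pi(z)\,d\pi(z')=0\qquad\text{and}\qquad\calH(\bv,\bv)\ge0 .
\end{equation}

\begin{theorem}[Critical measures are exact]\label{thm:measure}
If $k\ge\ell+1$ and $\pi$ is second-order critical, then $r(z,z')=0$ for all $z,z'$ in the support $\calS$ of $\pi$.
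\end{theorem}

\begin{proof}
Let $\E$ denote integration against $\pi$. After translations we may assume $\E\bx=0$ and $\E\by=0$. Put $\bSig=\E[\bx\bx^\top]$ and $\bP=\E[\bx\by^\top]\in\R^{k\times\ell}$, and define
\[
\delta(z)=\frac12\int r(z,z')\,d\pi(z'),\qquad \bB(z)=\int\bN(z,z')\,d\pi(z')=2\big(\bSig+\bx\bx^\top-\delta(z)\bI\big).
\]

{\bf First-order identities.} With $m(z)=\|\by\|^2-\|\bx\|^2$ we have
\[
r(z,z')=m(z)+m(z')-2\langle\by,\by'\rangle+2\langle\bx,\bx'\rangle .
\]
Hence $2\delta=m+\E m$ and $\E\delta=\E m$, that is,
\begin{equation}\label{eq:id0}
\|\by\|^2=\|\bx\|^2+2\delta(z)-\E\delta .
\end{equation}
By symmetry, the first condition in (\ref{eq:measurecrit}) says that the polynomial $z\mapsto\int r(z,z')(\bx-\bx')\,d\pi(z')$ vanishes almost everywhere, and hence on $\calS$. Expanding it gives
\begin{equation}\label{eq:id1}
\bP\by=(\bSig-\delta(z)\bI)\bx+\E[\delta\bx],\qquad z\in\calS .
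\end{equation}
Since $\by$ is bounded, the left side is bounded and the right side equals $\frac12\|\bx\|^2\bx+O(1+\|\bx\|)$. Thus $\calS$ is compact, and every continuous field on $\calS$ may be used in (\ref{eq:measurecrit}). Multiplying (\ref{eq:id1}) by $\bx^\top$ and integrating gives
\begin{equation}\label{eq:id2}
\bP\bP^\top=\bSig^2-\E[\delta\bx\bx^\top].
\end{equation}

{\bf The rank-deficient case.} This step is standard in low-rank optimization \cite{JBAS}. Suppose a unit vector $\be$ is orthogonal to $\bx$ throughout $\calS$. Take for $\bv$ each coordinate of $\by$ times $\be$, and add the inequalities $\calH(\bv,\bv)\ge0$. This gives $\iint r\|\by-\by'\|^2\le0$. The first condition with $\bv=\bx$ gives $\iint r\|\bx-\bx'\|^2=0$. Subtracting, $\iint r^2\le0$, which proves the claim. From now on we assume $\bSig\succ0$ and seek a contradiction.

{\bf Moving one point.} Expanding the definition of $\calH$ gives
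\begin{equation}\label{eq:Hsplit}
\calH(\bv,\tilde\bv)=\E[\bv^\top\bB\tilde\bv]-\iint\bv(z)^\top\bN(z,z')\tilde\bv(z')\,d\pi(z)\,d\pi(z').
\end{equation}
Fix $z_0\in\calS$ and $\be\in\R^k$. Take $\bv=\chi\be$, where $\chi\ge0$ is continuous, $\E\chi^2=1$, and the support of $\chi$ shrinks to $z_0$. The double integral tends to zero, because $\E\chi\le1$ and $\bN(z_0,z_0)=0$. Therefore
\begin{equation}\label{eq:block}
\bB(z)\succeq0,\qquad z\in\calS .
\end{equation}

{\bf The point with the largest residual.} Let $z_*=(\bx_*,\by_*)$ maximize $\delta$ on $\calS$, and let $\lambda=\delta(z_*)$. Since $\E\bx=0$, the identities (\ref{eq:id0})--(\ref{eq:id2}) can be written as
\begin{align*}
\|\by_*\|^2&=\|\bx_*\|^2+\lambda+\E[\lambda-\delta],\\
\bP\by_*&=(\bSig-\lambda\bI)\bx_*-\E[(\lambda-\delta)\bx],\\
\bP\bP^\top&=\bSig(\bSig-\lambda\bI)+\E[(\lambda-\delta)\bx\bx^\top].
\end{align*}
For $(t,\ba)\in\R\times\R^k$, put $\bb=\ba+t\bSig^{-1}\bx_*$ and define the linear map $L(t,\ba)=t\by_*-\bP^\top\bb\in\R^\ell$. The three identities yield
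\begin{align}
\|L(t,\ba)\|^2&=t^2(\|\bx_*\|^2+\lambda)-2t\,\bb^\top(\bSig-\lambda\bI)\bx_*+\bb^\top\bSig(\bSig-\lambda\bI)\bb+\E\big[(\lambda-\delta)(t+\langle\bb,\bx\rangle)^2\big]\nonumber\\
&=t^2\lambda\big(1+\bx_*^\top\bSig^{-1}\bx_*\big)+\ba^\top\bSig(\bSig-\lambda\bI)\ba+\E\big[(\lambda-\delta)(t+\langle\bb,\bx\rangle)^2\big].\label{eq:key}
\end{align}
The last term is nonnegative by the choice of $z_*$. If $\lambda\le0$, then (\ref{eq:key}) makes $L$ injective on $\{0\}\times\R^k$, which is impossible since $k>\ell$. So $\lambda>0$.

Let $\calE_+,\calE_0,\calE_-$ be the positive, zero and negative spectral subspaces of $\bSig-\lambda\bI$. By (\ref{eq:key}), $L$ is injective on $\R\times\calE_+$. Hence $\dim\calE_+\le\ell-1$, and
\begin{equation}\label{eq:dim}
\dim(\calE_0\oplus\calE_-)\ge k-\ell+1\ge2 .
\end{equation}
On the other hand $\dim\calE_-\le1$, since a nonzero vector of $\calE_-$ orthogonal to $\bx_*$ would violate (\ref{eq:block}) at $z_*$. Thus $\R\times(\calE_+\oplus\calE_0)$ has dimension at least $k>\ell$, and contains a nonzero $(t,\ba)$ with $L(t,\ba)=0$. All three terms of (\ref{eq:key}) are nonnegative there, so all three vanish. It follows that $t=0$, that $\ba\in\calE_0\setminus\{0\}$, and, by continuity, that
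\begin{equation}\label{eq:flat}
\delta=\lambda\quad\text{on}\quad\calU:=\{z\in\calS:\langle\ba,\bx\rangle\ne0\}.
\end{equation}
The set $\calU$ is open in $\calS$, and it is nonempty because $\bSig\succ0$.

{\bf Null directions of the Hessian.} Normalize $\ba$. By (\ref{eq:dim}) there is a unit vector $\ba'\in\calE_0\oplus\calE_-$ orthogonal to $\ba$. Let $\bJ=\ba\ba'^\top-\ba'\ba^\top$. For $z\in\calU$, the vector $\bJ\bx$ is nonzero, is orthogonal to $\bx$, and lies in $\calE_0\oplus\calE_-$. So (\ref{eq:flat}) gives $(\bJ\bx)^\top\bB(z)\bJ\bx\le0$, and (\ref{eq:block}) forces $\bB(z)\bJ\bx=0$ on $\calU$.

Fix $z_0\in\calU$. Take $\bv=\chi\bJ\bx$, where $\chi\ge0$ is continuous, $\E\chi=1$, and the support of $\chi$ shrinks to $z_0$ inside $\calU$. The first term of (\ref{eq:Hsplit}) is then exactly zero. Hence $\calH(\bv,\bv)\to0$, while for each fixed $\tilde\bv$,
\[
\calH(\bv,\tilde\bv)\to-\int(\bJ\bx_0)^\top\bN(z_0,z')\tilde\bv(z')\,d\pi(z').
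\]
Since $\calH$ is positive semidefinite, the Cauchy--Schwarz inequality shows that this limit is zero. As $\tilde\bv$ is arbitrary,
\begin{equation}\label{eq:null}
\bN(z_0,z')\bJ\bx_0=0\qquad\text{for all }z_0\in\calU,\ z'\in\calS .
\end{equation}

{\bf Completing the proof.} Fix $z_0\in\calU$ and let $\be=\bJ\bx_0/\|\bJ\bx_0\|$, so that $\langle\bx_0,\be\rangle=0$. The function $\langle\bx,\be\rangle$ has mean zero and positive variance. So there are $z_\pm\in\calS$ for which $t_\pm=\langle\bx_\pm,\be\rangle$ satisfy $t_-<0<t_+$. Equation (\ref{eq:null}) reads
\[
2t_\pm(\bx_\pm-\bx_0)=r(z_0,z_\pm)\,\be ,
\]
which gives $\bx_\pm=\bx_0+t_\pm\be$ and $r(z_0,z_\pm)=2t_\pm^2$. In particular $\bx_0$ lies on the segment from $\bx_-$ to $\bx_+$. Since $\langle\ba,\bx_0\rangle\ne0$, one of $z_\pm$ belongs to $\calU$. Call it $z_1$, and let $t_1=\langle\bx_1,\be\rangle\neq0$. Then $\bN(z_1,z_0)=2t_1^2(\be\be^\top-\bI)$, so (\ref{eq:null}) applied at $z_1$ shows that $\bJ\bx_1$ is a nonzero multiple of $\be$. But $\bJ\bx_1$ is orthogonal to $\bx_1$. Hence $t_1=0$, a contradiction.
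\end{proof}

\begin{coro}[Benign landscape on the complete graph]\label{cor:complete}
Let $G$ be complete, $\xi=0$ and $k\ge\ell+1$. For every $n$ and every $\by_1,\dots,\by_n\in\R^\ell$, every second-order critical point of (\ref{eq:stress}) is congruent to $\bY$.
\end{coro}
\begin{proof}
Taking $\bv_i=\bv(\bx_i,\by_i)$ in (\ref{eq:first})--(\ref{eq:second}) shows that the empirical measure of the pairs $(\bx_i,\by_i)$ is second-order critical. Now apply Theorem \ref{thm:measure}.
\end{proof}

\begin{rem}[Sharpness]
The examples in \cite{Song,CMRB} show that $\ell+1$ cannot be replaced by $\ell$ in general. Since the masses of $\pi$ are arbitrary, the corollary also holds if the pair $(i,j)$ is given weight $\mu_i\mu_j$ with $\mu_1,\dots,\mu_n>0$.
\end{rem}

\subsection{Uniform Lower Isometry}

We now turn to incomplete measurements. The next theorem says that the sampled pairs see a fixed fraction of the error of every configuration, however concentrated that error is.

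\begin{theorem}[Lower isometry over all configurations]\label{thm:rip}
For every $\gamma\in(0,1)$ there is $\varepsilon_1=\varepsilon_1(\gamma)>0$ with the following property. If $(G,\bY)$ is $(\gamma,\varepsilon_1)$-regular, then
\[
\|K\|_G^2\ge\frac\gamma2\|K\|_\cc^2\qquad\text{for all }k\ge\ell\text{ and all }\bX\in\R^{n\times k}.
\]
\end{theorem}

The proof is in Appendix \ref{app:rip}. Together with Lemma \ref{lem:lin}, the theorem gives, for aligned $\bX$,
\begin{equation}\label{eq:Theta}
\Theta\le4\gamma^{-3}\|K\|_G^2 .
\end{equation}

\subsection{Incomplete Measurements}

We proceed in two steps. The first places every second-order critical point near the ground truth on average. The second turns this into an error bound that vanishes with the noise.

\begin{lem}[Localization]\label{lem:global}
Let $k\ge\ell+1$, $\gamma\in(0,1)$ and $\rho>0$. There is $\varepsilon_2=\varepsilon_2(\ell,k,\gamma,\rho)>0$ with the following property. If $(G,\bY)$ is $(\gamma,\varepsilon_2)$-regular and $\tau\le\varepsilon_2$, then every aligned second-order critical point satisfies $\En\|\bh_i\|^2\le\rho$.
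\end{lem}

\begin{proof}
Otherwise there is a sequence of instances, indexed by $s$, with $\varepsilon_s\to0$ and $\tau_s\to0$, having aligned second-order critical points with $\En\|\bh_i\|^2>\rho$. Let $z_i=(\bx_i,\by_i)$. Let $\pi_s$ be the empirical measure of the $z_i$, and let $\nu_s$ place mass $A_{ij}/(n^2p)$ at each $(z_i,z_j)$.

{\bf Passing to a limit.} By Lemma \ref{lem:apriori}, (\ref{eq:Theta}) and Lemma \ref{lem:lin}, the fourth moments of $\pi_s$ are bounded for large $s$. Along a subsequence, $\pi_s$ converges weakly, together with its moments of order at most three, to a centered measure $\pi$. This measure has a finite fourth moment and satisfies $\|\by\|\le1$.

By (R1), both marginals of $\nu_s$ are at most $\gamma^{-1}\pi_s$. So the $\nu_s$ are tight and have bounded masses and fourth moments. By (\ref{eq:mix}), every weak limit of the $\nu_s$ agrees with $\pi\otimes\pi$ on products of bounded continuous functions. Hence $\nu_s\to\pi\otimes\pi$ weakly, and integrals of continuous functions of at most cubic growth converge.

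{\bf The limit is critical.} Fix a bounded continuous field $\bv$. Put $\bv_i=\bv(z_i)$ in (\ref{eq:first})--(\ref{eq:second}) and divide by $n^2p$. We have $r_{ij}=r(z_i,z_j)+\xi_{ij}$, and by Cauchy--Schwarz the terms containing $\xi$ are $O(\tau_s)$. The remaining integrands have at most cubic growth. So $\pi$ satisfies (\ref{eq:measurecrit}).

{\bf Completing the proof.} By Theorem \ref{thm:measure}, $r=0$ on $\calS\times\calS$. Since $\pi$ is centered, this implies $\langle\bx,\bx'\rangle=\langle\by,\by'\rangle$ there. Both $\|M\|_\cc^2$ and $\En M_{ii}$ are polynomials in the second moments of $\pi_s$, so both tend to zero. Lemma \ref{lem:lin} then gives $\En\|\bu_i\|^2\to0$. Thus $\En\|\bh_i\|^2=\En M_{ii}-2\En\langle\bu_i,\by_i\rangle\to0$, a contradiction.
\end{proof}

Closeness on average still allows a few points to be trapped far from their true positions. The extra dimension rules this out.

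\begin{lem}[Local error bound]\label{lem:local}
For every $\gamma\in(0,1)$ there is $\rho=\rho(\gamma)\in(0,\varepsilon_1]$ with the following property. Let $k\ge\ell+1$ and let $(G,\bY)$ be $(\gamma,\rho)$-regular. Then every aligned second-order critical point with $\En\|\bh_i\|^2\le\rho$ satisfies $\|K\|_G\le2\tau$.
\end{lem}

\begin{proof}
With $\bv_i=(2\bu_i,\bw_i)$ we have $\langle\bx_{ij},\bv_{ij}\rangle=K_{ij}+\|\bu_{ij}\|^2$. Substituting this into (\ref{eq:first}) and using $r=\xi-K$ gives
\begin{equation}\label{eq:energy}
\|K\|_G^2=\langle\xi,K\rangle_G+2\En\big[D_i\|\bu_i\|^2\big]-2\Av_G\big(r_{ij}\langle\bu_i,\bu_j\rangle\big),\qquad D_i:=\frac1{np}\sum_jA_{ij}r_{ij}.
\end{equation}
Let $Z=\Av_G(\|\bu_i\|^2\|\bh_j\|^2)$. By (\ref{eq:mixplus}), $\En\|\bu_i\|^2\le\Theta/4$ and Lemma \ref{lem:lin},
\begin{equation}\label{eq:Z}
Z\le\En\|\bu_i\|^2\,\En\|\bh_i\|^2+\rho\,\En\|\bh_i\|^4\le3\rho\Theta .
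\end{equation}
The first term on the right of (\ref{eq:energy}) is at most $\tau\|K\|_G$, and the last is at most $2\|r\|_G\sqrt Z$.

{\bf Bounding $D_i$ from above.} Let $\zeta_i$ be the $k$-th coordinate of $\bx_i$. Since $k>\ell$, it is also the $k$-th coordinate of $\bh_i$. Define $\kappa_i,\sigma_i\ge0$ by
\[
\kappa_i^2=\frac1{np}\sum_jA_{ij}\zeta_j^2,\qquad\sigma_i^2=\frac1{np}\sum_jA_{ij}r_{ij}^2 .
\]
Move only the point $i$, along the $k$-th axis. Then (\ref{eq:first}), (\ref{eq:second}) and (R1) give
\[
|D_i\zeta_i|=\Big|\frac1{np}\sum_jA_{ij}r_{ij}\zeta_j\Big|\le\sigma_i\kappa_i,\qquad D_i\le\frac2{np}\sum_jA_{ij}(\zeta_i-\zeta_j)^2\le4\gamma^{-1}\zeta_i^2+4\kappa_i^2 .
\]
Multiply the second inequality by $D_i^2$. Using the first one and $D_i^2\le\gamma^{-1}\sigma_i^2$, we obtain $D_i^3\le8\gamma^{-1}\sigma_i^2\kappa_i^2$. Moreover $\En[\sigma_i\|\bu_i\|^2]\le\|r\|_G\sqrt{2\Theta}$ and $\En[\kappa_i^2\|\bu_i\|^2]\le Z$. H\"older's inequality now gives
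\[
\En\big[D_i\|\bu_i\|^2\big]\le2\gamma^{-1/3}\En\Big[(\sigma_i\|\bu_i\|^2)^{2/3}(\kappa_i^2\|\bu_i\|^2)^{1/3}\Big]\le2\gamma^{-1/3}\big(2\Theta\|r\|_G^2Z\big)^{1/3}.
\]

{\bf Completing the proof.} Suppose $\|K\|_G>2\tau$, so that $\|r\|_G\le2\|K\|_G$. Inserting the above bounds, (\ref{eq:Z}) and (\ref{eq:Theta}) into (\ref{eq:energy}) yields
\[
\|K\|_G^2\le\Big(\tfrac12+C_\gamma\big(\rho^{1/3}+\rho^{1/2}\big)\Big)\|K\|_G^2,
\]
where $C_\gamma$ depends only on $\gamma$. This is impossible once $\rho$ is small enough.
\end{proof}

\section{Robust Instance Optimality}\label{sec:robust}

We now combine the preceding results. The noise may be chosen with full knowledge of the graph and the points.

\begin{theorem}[Deterministic guarantee]\label{thm:det}
Let $k\ge\ell+1$ and $\gamma\in(0,1)$. There are $\varepsilon_0,C_0>0$, depending only on $(\ell,k,\gamma)$, with the following property. If $(G,\bY)$ is $(\gamma,\varepsilon_0)$-regular, then for every noise $\xi$ and every second-order critical point of (\ref{eq:stress}),
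\begin{equation}\label{eq:final}
\|K\|_\cc\le C_0\|\xi\|_G .
\end{equation}
In particular, if $\xi=0$ then every second-order critical point is congruent to $\bY$.
\end{theorem}

\begin{proof}
We may assume that $\bX$ is aligned. Take $\rho$ from Lemma \ref{lem:local}, then $\varepsilon_2$ from Lemma \ref{lem:global}, and put $\varepsilon_0=\min\{\rho,\varepsilon_2\}$. If $\tau\le\varepsilon_0$, these two lemmas give $\|K\|_G\le2\tau$. If $\tau>\varepsilon_0$, Lemma \ref{lem:apriori} gives $\|K\|_G\le(1+8\gamma^{-1/2}\varepsilon_0^{-1})\tau$. In both cases (\ref{eq:final}) follows from Theorem \ref{thm:rip}.
\end{proof}

\begin{theorem}[Random graphs at the connectivity threshold]\label{thm:random}
Fix $k\ge\ell+1$, $\alpha>0$, and a compactly supported law $\calD$ on $\R^\ell$ that gives zero mass to every affine hyperplane. Let $\by_1,\dots,\by_n$ be independent with law $\calD$. Independently, let $G\sim G(n,p)$ with $p\ge(1+\alpha)\frac{\log n}n$. There is $C_0=C_0(\calD,k,\alpha)$ such that, with probability tending to one as $n\to\infty$, the bound (\ref{eq:final}) holds for every noise $\xi$ and every second-order critical point of (\ref{eq:stress}).
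\end{theorem}

\begin{proof}
The claim is unchanged by translating the points, and by dilating the points while rescaling the noise accordingly. After such a normalization, Lemma \ref{lem:graph} in Appendix \ref{app:graph} provides $\gamma=\gamma(\calD,\alpha)$ such that $(G,\bY)$ is $(\gamma,\varepsilon_0)$-regular with probability tending to one. Now apply Theorem \ref{thm:det}.
\end{proof}

Because (\ref{eq:final}) is uniform in the noise, it also covers data that are only approximately $\ell$-dimensional.

\begin{coro}[Approximately low-dimensional data]\label{cor:io}
Under the assumptions of Theorem \ref{thm:det}, let the true points be $(\by_i,\bs_i)\in\R^\ell\times\R^N$, with $N$ and the $\bs_i$ arbitrary. Put $d_{ij}^2=\|\by_{ij}\|^2+\|\bs_{ij}\|^2$, and suppose we observe $q_{ij}=d_{ij}^2+\xi'_{ij}$. Then every second-order critical point in $\R^{n\times k}$ satisfies
\[
\Big(\frac1{n^2}\sum_{i,j}\big(\|\bx_{ij}\|^2-d_{ij}^2\big)^2\Big)^{1/2}\le4\big(1+C_0\gamma^{-1/2}\big)\big(\En\|\bs_i\|^4\big)^{1/2}+C_0\|\xi'\|_G .
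\]
\end{coro}
\begin{proof}
Let $F_{ij}=\|\bs_{ij}\|^2$. Since $F_{ij}^2\le8(\|\bs_i\|^4+\|\bs_j\|^4)$, we have $\|F\|_\cc^2\le16\En\|\bs_i\|^4$ and, by (R1), $\|F\|_G^2\le16\gamma^{-1}\En\|\bs_i\|^4$. Apply (\ref{eq:final}) with $\xi=F+\xi'$, and use the triangle inequality.
\end{proof}

\section{Conclusion}\label{sec:con}

We proved that a single extra dimension makes the squared-stress benign on the complete graph, for every ground truth. A lower isometry valid for all configurations carried this conclusion to random graphs above the connectivity threshold, and gave a linear error bound under arbitrary noise. The following questions are not answered here.
\begin{itemize}
\item \emph{Effective bounds.} Lemma \ref{lem:global} uses compactness, so $\varepsilon_0$ and $C_0$ are not explicit. Do they depend polynomially on $\ell$ and $\gamma$? Such a bound would be a step toward unbounded laws, and toward iteration counts for local methods.
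\item \emph{Geometric graphs.} Sensor networks often measure only short distances, and then (R2) fails. How many extra dimensions are needed there?
\item \emph{Unsquared distances.} Theorem \ref{thm:measure} uses the low rank of the squared-distance kernel. Does $k=\ell+1$ also suffice for Kruskal's stress $\sum_{i,j}(\|\bx_{ij}\|-\|\by_{ij}\|)^2$?
\end{itemize}

\appendix

\section{Lower Isometry (Theorem \ref{thm:rip})}\label{app:rip}

A direct application of (\ref{eq:mix}) to $K_{ij}^2$ produces the fourth moment of $\bth_i$, which $\|K\|_\cc$ does not control. As in \cite[App.~A.1]{CNS}, we avoid this heavy-tailed quantity by introducing an index set for the large perturbations. Outside this set we use (R2), and on it we use (R3).

\begin{proof}[Proof of Theorem \ref{thm:rip}]
We may assume that $\bX$ is aligned. If $\Theta=0$ then $K=0$ by (\ref{eq:lin}), so assume $\Theta>0$. Let $\eta\in(0,1)$ be chosen later, and let $\varepsilon=\varepsilon_1=\eta^3$. Implied constants depend only on $\gamma$.

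{\bf Splitting the points.} Define
\[
\calI=\{i\in[n]:\|\bth_i\|^2>\Theta/\eta\}.
\]
By Markov's inequality, $|\calI|\le\eta n$. Let $\iota_i$ be the indicator of $i\in\calI$, and put $\bth_i^0=(1-\iota_i)\bth_i$ and $\bh_i^0=(1-\iota_i)\bh_i$. Then (\ref{eq:lin}) becomes $K=K^0+T+T^\top+R$, where
\begin{gather*}
K^0_{ij}=\langle\bth_i^0,\bphi_j\rangle+\langle\bth_j^0,\bphi_i\rangle-2\langle\bh_i^0,\bh_j^0\rangle,\\
T_{ij}=\iota_i\langle\bth_i,\bphi_j\rangle,\qquad R_{ij}=-2\max\{\iota_i,\iota_j\}\langle\bh_i,\bh_j\rangle .
\end{gather*}

{\bf The bounded part.} We have $K^0_{ij}=\langle\ba_i,\bb_j\rangle$ with
\[
\ba_i=\big(\Theta^{-1/4}\bth_i^0,\ \Theta^{1/4}\bphi_i,\ \sqrt2\,\bh_i^0\big),\qquad\bb_j=\big(\Theta^{1/4}\bphi_j,\ \Theta^{-1/4}\bth_j^0,\ -\sqrt2\,\bh_j^0\big).
\]
Since $\|\bh_i^0\|^2\le\sqrt2\|\bth_i^0\|$, both $\|\ba_i\|^2$ and $\|\bb_i\|^2$ are at most $6\sqrt\Theta/\eta$. Applying (\ref{eq:mix}) to $\ba_i\otimes\ba_i$ and $\bb_j\otimes\bb_j$ gives
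\[
\big|\|K^0\|_G^2-\|K^0\|_\cc^2\big|\le36\varepsilon\Theta/\eta^2=36\eta\Theta .
\]
Also, $\|K^0\|_\cc\le2\sqrt\Theta+2\En\|\bh_i\|^2=O(\sqrt\Theta)$ by (\ref{eq:cov}) and Lemma \ref{lem:lin}.

{\bf The cross terms.} Let $\star\in\{G,\cc\}$. By (R1), $\|T\|_\star^2\le2\gamma^{-1}\Theta$. Using (\ref{eq:mixplus}), Cauchy--Schwarz and $\En\iota_i\le\eta$, we get
\begin{align*}
\|R\|_\star^2&\le8\Av_\star\big(\iota_i\|\bh_i\|^2\|\bh_j\|^2\big)\le8(\sqrt\eta+\varepsilon)\En\|\bh_i\|^4\le32\sqrt\eta\,\Theta,\\
|\langle T,T^\top\rangle_\star|&\le2\Av_\star\big(\iota_i\|\bth_i\|\,\iota_j\|\bth_j\|\big)\le2(\eta+\varepsilon)\Theta\le4\eta\Theta .
\end{align*}
For $i\in\calI$ we have $K^0_{ij}=\langle\bth_j^0,\bphi_i\rangle$. Hence
\[
\Av_\star\big(\iota_i(K^0_{ij})^2\big)\le2\Av_\star\big(\iota_i\|\bth_j^0\|^2\big)\le2(\eta\Theta+\varepsilon\Theta/\eta)\le4\eta\Theta .
\]
As $T_{ij}$ vanishes for $i\notin\calI$, this gives $|\langle K^0,T\rangle_\star|=O(\sqrt\eta\,\Theta)$.

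{\bf Completing the proof.} Expanding the square and collecting these estimates, we find
\[
\|K\|_\star^2=\|K^0\|_\cc^2+2\|T\|_\star^2+O(\eta^{1/4}\Theta),\qquad\star\in\{G,\cc\}.
\]
By (R3) and (\ref{eq:cov}), $\|T\|_G^2\ge\gamma\En[\iota_i\|\bth_i\|^2]\ge\gamma\|T\|_\cc^2$. Therefore
\[
\|K\|_G^2\ge\gamma\|K\|_\cc^2-O(\eta^{1/4}\Theta).
\]
Since $\Theta\le2\gamma^{-2}\|K\|_\cc^2$ by Lemma \ref{lem:lin}, the claim follows when $\eta$ is small enough in terms of $\gamma$.
\end{proof}

\section{Regularity of Random Graphs}\label{app:graph}

After a translation and a dilation, we may assume that the support of $\calD$ contains the origin and has diameter at most one. Then both $\by_i$ and $\by_i-\bar\by$ lie in the unit ball, where $\bar\by=\En\by_i$.

\begin{lem}\label{lem:graph}
In the setting of Theorem \ref{thm:random}, there is $\gamma=\gamma(\calD,\alpha)\in(0,1)$ with the following property. For every fixed $\varepsilon\in(0,1)$, the graph $G$ and the centered points $\by_i-\bar\by$ are $(\gamma,\varepsilon)$-regular with probability tending to one.
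\end{lem}

\begin{proof}
{\bf Establishing (R1) and (R2).} By the Chernoff bound, a given degree exceeds $8np$ with probability at most $(e/8)^{8np}\le n^{-8}$. A union bound gives (R1) for any $\gamma\le1/8$. By \cite[Thm.~5.2]{LR}, if $np\ge\log n$ then $\|\bA-\E\bA\|\le C\sqrt{np}$ with probability at least $1-1/n$, for an absolute constant $C$. Hence $\|\bA-p\mathbf{1}\mathbf{1}^\top\|\le C\sqrt{np}+p=o(np)$.

{\bf Establishing (R3).} We first work with the uncentered vectors $\bphi_j=(1,\by_j)$. Choose $\beta\in(0,\frac14)$ so small that
\begin{equation}\label{eq:beta}
(1+\alpha)(1-\beta)(1-\beta+\beta\log\beta)>1 .
\end{equation}
There is $t\in(0,1)$ such that $\mathbb{P}(|\langle\bth,\bphi_1\rangle|\le t)\le\beta$ for all unit $\bth\in\R^{\ell+1}$. Indeed, otherwise compactness of the sphere would give a unit $\bth$ with $\mathbb{P}(\langle\bth,\bphi_1\rangle=0)\ge\beta$, contrary to the assumption on $\calD$.

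Fix a $(t/3)$-net of the unit sphere; its size does not depend on $n$. For a vertex $i$ and a net point $\bth$, let $W$ count the neighbors $j$ of $i$ with $|\langle\bth,\bphi_j\rangle|>t$. Then $W$ is binomial with mean $\mu\ge(1-\beta)(n-1)p$, and the Chernoff bound gives
\[
\mathbb{P}(W\le\beta\mu)\le\exp\big(-\mu(1-\beta+\beta\log\beta)\big)=o(1/n),
\]
where the last step uses (\ref{eq:beta}). So with probability tending to one, $W\ge\beta np/2$ for all vertices and all net points.

Since $\|\bphi_j\|\le\sqrt2$, it follows that for every unit $\bth$, every vertex has at least $\beta np/2$ neighbors with $|\langle\bth,\bphi_j\rangle|\ge t/2$. Thus
\[
\frac1{np}\sum_jA_{ij}\bphi_j\bphi_j^\top\succeq\frac{\beta t^2}8\bI\qquad\text{for all }i .
\]
Centering multiplies each $\bphi_j$ by one matrix whose inverse has norm at most $1+\|\bar\by\|\le2$. Hence (R3) holds for the centered points with $\gamma=\beta t^2/32$, which is also less than $1/8$.
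\end{proof}

\end{document}
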